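\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Char}{char}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\subjclass[2020]{20E42, 51E24, 20G15, 55M35}
\title{A Topological Approach to the Strong Centre Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a convex subset of a spherical building, and suppose that $Y$ is not
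completely reducible. The strong form of Tits' Centre Conjecture predicts that a
group of automorphisms stabilizing $Y$ fixes a point of $Y$. We prove this for all
solvable groups, and more generally for all amenable groups with no non-abelian
finite simple section. There is no restriction on the building or on the dimension
of $Y$, and the fixed point can be taken to have no opposite in $Y$. We show that
the class of groups with this property is closed under extensions and directed
unions. For arbitrary groups we obtain a local-to-global principle: it is enough to
consider subgroups generated by $\dim Y+1$ elements. Applications to Clifford theory
and to Galois descent are given. The conjecture is not settled here in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s:intro}

Let $X$ be the geometric realization of a spherical building. A subset $Y$ of $X$ is
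\emph{convex} if it contains the geodesic between any two of its points that are not
opposite. In the terminology of Serre \cite{serre}, a convex set $Y$ is
\emph{$X$-completely reducible} ($X$-cr) if each of its points has an opposite in
$Y$. If $X$ is the building of a reductive group $G$ and $H$ is a subgroup of $G$,
then the fixed point set $X^H$ is convex, and it is $X$-cr precisely when $H$ is
$G$-completely reducible.

Bate, Martin and R\"ohrle \cite{BMR} proved that $G$-complete reducibility passes to
normal subgroups. The reason is that if $X^H$ is not $X$-cr, then geometric invariant
theory singles out a point of $X^H$, and this point is fixed by $N_G(H)$. As is
explained in \cite[\S 4]{BMR}, this is an instance of a conjecture of Tits. We are
concerned with its strong form; see \cite[Ch.\ 2, \S 3]{mumford},
\cite[\S 2]{BMRstrong} and \cite[\S 1]{LRC}.

\begin{conj}
\label{conj:stcc}
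Let $Y$ be a closed convex subset of $X$ that is not $X$-cr. Then every group of
automorphisms of $X$ that stabilizes $Y$ fixes a point of $Y$.
\end{conj}

For convex \emph{subcomplexes} of thick buildings this is a theorem, proved type by
type by M\"uhlherr and Tits \cite{MT}, Leeb and Ramos-Cuevas \cite{LRC} and
Ramos-Cuevas \cite{RC}. For general convex subsets, Balser and Lytchak \cite{BL}
proved it when $\dim Y\leq 2$ and when $Y$ has circumradius at most $\pi/2$. The
latter condition was the subject of a question of Kleiner and Leeb
\cite[Question 1.5]{KL}, studied further in \cite{RC2}. Bate, Martin and R\"ohrle
\cite{BMRstrong} treated certain polyhedral subsets by extending Kempf's theory of
optimal cocharacters. Each of these results places a restriction on the set $Y$.

Here we allow $Y$ to be arbitrary, not even closed, and ask what can be deduced from
the structure of the group. Call a point of $Y$ \emph{unopposed} if it has no
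opposite in $Y$. Our main result is the following. Recall that a \emph{section} of a
group is a quotient of a subgroup.

\begin{thm}
\label{mainthm}
Let $Y$ be a convex subset of $X$ that is not $X$-cr, and let $\Gamma$ be a group of
automorphisms of $X$ that stabilizes $Y$. Suppose that $\Gamma$ is solvable or, more
generally, that $\Gamma$ is amenable and has no non-abelian finite simple section.
Then $\Gamma$ fixes an unopposed point of $Y$.
\end{thm}

We have not found this in the literature even for a single automorphism. Our second
result holds for all groups.

\begin{thm}
\label{thm:local}
Let $Y$ be a convex subset of $X$ of dimension $d$ that is not $X$-cr. Let $\Gamma$
be a group of automorphisms of $X$ that stabilizes $Y$, and suppose that $\Gamma$ is
generated by subgroups $\Gamma_i$, $i\in I$. If any $d+1$ or fewer of the $\Gamma_i$
fix a common unopposed point of $Y$, then $\Gamma$ fixes an unopposed point of $Y$.
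\end{thm}

Together the two theorems also cover some groups that are far from solvable
(Example \ref{ex:elementary}). The proofs are uniform: they use neither the
classification of buildings nor the known cases of Conjecture \ref{conj:stcc}. They
also make no use of convex functions or circumcentres. Instead we observe that the
unopposed points of $Y$ form a convex set in which every non-empty convex subset is
contractible, and we combine this with the fact that $X$ has finite dimension.

We do not prove Conjecture \ref{conj:stcc} in full. In particular, our methods do not
decide it for the alternating group $A_5$. For an arbitrary finite group they yield
orbits in $Y$ whose lengths have greatest common divisor $1$, and they show that a
finite counterexample would give a simple one (Theorem \ref{thm:finite}).

\smallskip

The plan of the paper is this. Section \ref{s:prelim} deals with unopposed points and
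attaches a contractible simplicial complex to them. In Section \ref{s:radon} we draw
two consequences from the topological Radon Theorem, one of which is a compactness
theorem for convex sets. Theorems \ref{mainthm} and \ref{thm:local} are proved in
Section \ref{s:centre}. Section \ref{s:appl} contains applications to complete
reducibility and to rationality questions.

\section{Preliminaries}
\label{s:prelim}

\subsection{Notation}
\label{sub:not}
Our references for buildings and for CAT(1) spaces are \cite{AB} and \cite{BH}.
Throughout, $X$ is a spherical building of finite dimension $n$, not necessarily
thick, with its usual CAT(1) metric. Each apartment is a unit $n$-sphere, and two
points are \emph{opposite} if their distance is $\pi$. Automorphisms of $X$ are
simplicial, but need not preserve types; they are isometries. We write $\sigma^\circ$
for the relative interior of a simplex $\sigma$. The \emph{carrier} of a point $x$ is
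the unique simplex $\sigma$ with $x\in\sigma^\circ$.

If $x$ and $y$ are not opposite, then they are joined by a unique geodesic $[x,y]$.
It lies in every apartment containing $x$ and $y$, and it varies continuously with
its endpoints. A local geodesic of length at most $\pi$ is a geodesic
\cite[Prop.\ II.1.4]{BH}.

Let $Y$ be convex. Its dimension $\dim Y$ is the largest dimension of its
intersection with a simplex. We write $Y_u$ for the set of unopposed points of $Y$,
so $Y$ is $X$-cr if and only if $Y_u=\varnothing$; in particular, the empty set is
$X$-cr. As in \cite[\S 4]{BMR}, we call a convex set \emph{strictly convex} if no two
of its points are opposite. A non-empty strictly convex set can be contracted along
geodesics to any of its points.

Let $\Aut Y$ be the group of those permutations of $Y$ that are induced by
automorphisms of $X$ stabilizing $Y$. By an \emph{action} of a group $\Gamma$ on $Y$
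we always mean a homomorphism $\Gamma\to\Aut Y$. Given such an action, the fixed point
set $Y^\Gamma$ is convex. If $H$ is a normal subgroup of $\Gamma$, then $\Gamma/H$
acts on $Y^H$ in the same sense.

\subsection{Unopposed points}

\begin{lem}
\label{lem:unopposed}
Let $Y$ be convex, let $x\in Y_u$ and let $y\in Y$. Then every point of $[x,y]$ other
than $y$ belongs to $Y_u$. In particular, $Y_u$ is strictly convex.
\end{lem}

\begin{proof}
Let $z$ be an interior point of $[x,y]$, and suppose that $z'\in Y$ is opposite $z$.
Choose $w\in[z,y]$, $w\neq z$, so close to $z$ that $[z,w]$ lies in a chamber. There
is an apartment containing this chamber and $z'$, and in this sphere
$[z,w]\cup[w,z']$ is a geodesic of length $\pi$. As $w$ and $z'$ are not opposite,
$[w,z']\subseteq Y$.

The geodesics $[x,w]$ and $[z,w]\cup[w,z']$ overlap in $[z,w]$, so $[x,w]\cup[w,z']$
is a local geodesic. It lies in $Y$ and has length greater than $\pi$. Its initial
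segment of length $\pi$ is a geodesic, and so ends at a point of $Y$ opposite $x$.
This is a contradiction.
\end{proof}

A group that acts on $Y$ also acts on $Y_u$. So to find unopposed fixed points it is
enough to consider non-empty strictly convex sets. The set $Y_u$ need not be closed
even when $Y$ is, and for this reason we never assume that our convex sets are closed.

\subsection{The poset of carriers}
For a strictly convex set $Z$, let $P(Z)$ be the set of carriers of the points of $Z$,
ordered by inclusion. Let $|P(Z)|$ be its order complex, whose simplices are the
non-empty chains in $P(Z)$. An action on $Z$ induces an action on $P(Z)$.

\begin{lem}
\label{lem:poset}
Let $Z$ be a non-empty strictly convex subset of $X$.
\begin{itemize}
\item[(i)] The complex $|P(Z)|$ is contractible and has dimension at most $\dim Z$.
\item[(ii)] If $\Gamma$ acts on $Z$, then $P(Z)^\Gamma=P(Z^\Gamma)$.
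\end{itemize}
\end{lem}

\begin{proof}
(i). Let $\sigma_0\subsetneq\dots\subsetneq\sigma_m$ be a chain in $P(Z)$ and pick
$z_i\in Z\cap\sigma_i^\circ$. Regarded as unit vectors in an apartment containing
$\sigma_m$, the $z_i$ are linearly independent. Hence $m\leq\dim Z$.

For $\sigma\in P(Z)$, let $\St(\sigma)$ be the open star of $\sigma$, that is, the set
of points of $X$ whose carrier contains $\sigma$. If $A$ is an apartment containing
$\sigma$, then $A\cap\St(\sigma)$ is the intersection of the open hemispheres of $A$
that are bounded by walls and contain $\sigma^\circ$. Any two points of $\St(\sigma)$
lie in such an apartment. Therefore $Z\cap\St(\sigma)$ is a non-empty strictly convex
set, and so it is contractible.

Give $P(Z)$ the topology whose open sets are the upward closed subsets. The sets
$U_\sigma=\{\tau\in P(Z)\mid\tau\supseteq\sigma\}$ are contractible and form a basis.
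The preimage of $U_\sigma$ under the carrier map $Z\to P(Z)$ is $Z\cap\St(\sigma)$,
which is open in $Z$ and contractible. We now use two theorems of McCord
\cite[Thms.\ 6 and 2]{mccord}. The first says that a continuous map which is a weak
homotopy equivalence over each member of a basis of the target is a weak homotopy
equivalence. The second says that a poset with the above topology is weakly homotopy
equivalent to its order complex. Since $Z$ is contractible, $|P(Z)|$ is weakly
contractible, hence contractible.

(ii). The carrier of a fixed point is $\Gamma$-stable. Conversely, let
$\sigma\in P(Z)$ be $\Gamma$-stable and let $z\in Z\cap\sigma^\circ$. Each element of
$\Gamma$ acts on $Z\cap\sigma^\circ$ as the restriction of a linear isometry that
permutes the vertices of $\sigma$. So $\Gamma z$ is finite, and the normalized sum of
the unit vectors in $\Gamma z$ is fixed by $\Gamma$. By convexity this point lies in
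$Z\cap\sigma^\circ$.
\end{proof}

Lemma \ref{lem:poset} lets us apply the simplest case of Smith theory. For a general
contractible complex, the fixed point set of a group of prime order need not be
contractible. In our situation it is, so the argument can be repeated with a different
prime.

\begin{prop}
\label{prop:smith}
A finite solvable group acting on a non-empty strictly convex set $Z$ has a fixed
point.
\end{prop}

\begin{proof}
Let $\Gamma$ be the group, and suppose first that it has prime order $p$. Assume that
$Z^\Gamma=\varnothing$. By Lemma \ref{lem:poset}(ii), $\Gamma$ fixes no element of
$P(Z)$. The elements of a $\Gamma$-stable chain are fixed, so $\Gamma$ permutes the
simplices of $|P(Z)|$ freely. By Lemma \ref{lem:poset}(i), the quotient
$|P(Z)|/\Gamma$ is a finite-dimensional classifying space for $\Gamma$. This is
impossible, because $H^j(\Gamma,\mathbb F_p)\neq 0$ for all $j\geq 0$.

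In general we use induction on $|\Gamma|$. If $\Gamma\neq 1$, choose a normal subgroup
$H$ of prime index. Then $Z^H$ is non-empty and strictly convex, and $\Gamma/H$ has a
fixed point in it by the first paragraph.
\end{proof}

\section{Consequences of Radon's Theorem}
\label{s:radon}

Buildings are not locally compact in general, so something more is needed to pass from
finite to infinite groups. Our tool is the topological Radon Theorem of Bajm\'oczy and
B\'ar\'any \cite{BB}: for any continuous map from an $(r+1)$-simplex to $\mathbb R^r$,
there are two disjoint faces whose images meet.

In this section $Z$ is a non-empty strictly convex subset of $X$. We set $N=2n+3$ and
$M=a^N$, where $a$ is the number of simplices in an apartment of $X$. If
$\mathbf z=(z_1,\dots,z_m)$ is a tuple and $I$ is a non-empty subset of
$\{1,\dots,m\}$, then $\mathbf z_I$ denotes the subtuple $(z_i)_{i\in I}$, with the
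indices in increasing order.

\subsection{Finite sets of simplices attached to tuples}

\begin{prop}
\label{prop:radon}
To each $\mathbf z\in Z^m$ with $1\leq m\leq N$ one can attach a non-empty subset
$S(\mathbf z)$ of $P(Z)$ so that the following hold.
\begin{itemize}
\item[(i)] $|S(\mathbf z)|\leq M$.
\item[(ii)] $S(g\mathbf z)=gS(\mathbf z)$ for all $g\in\Aut Z$.
\item[(iii)] If a convex subset $Z'$ of $Z$ contains all entries of $\mathbf z$, then
$S(\mathbf z)\subseteq P(Z')$.
\item[(iv)] For each $\mathbf z\in Z^N$ there are disjoint non-empty subsets $I,J$ of
$\{1,\dots,N\}$ with $S(\mathbf z_I)\cap S(\mathbf z_J)\neq\varnothing$.
\end{itemize}
\end{prop}

\begin{proof}
Let $D_m$ be the standard simplex in $\mathbb R^m$, with vertices $e_1,\dots,e_m$. We
define maps $f_{\mathbf z}\colon D_m\to Z$ by induction on $m$. For $m=1$ put
$f_{\mathbf z}(e_1)=z_1$. For $m>1$ let $\mathbf z'=(z_1,\dots,z_{m-1})$. Given
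$u\in D_{m-1}$ and $t\in[0,1]$, let $f_{\mathbf z}((1-t)u+te_m)$ be the point a fraction
$t$ of the way along the geodesic from $f_{\mathbf z'}(u)$ to $z_m$. Since $Z$ is
strictly convex, $f_{\mathbf z}$ is well defined and continuous. By induction, its
restriction to the face spanned by the $e_i$ with $i\in I$ is $f_{\mathbf z_I}$.

Let $S(\mathbf z)$ be the set of carriers of the points in the image of
$f_{\mathbf z}$. Parts (ii) and (iii) are clear. For each $\sigma\in S(\mathbf z')$,
choose an apartment containing $\sigma$ and $z_m$. It contains the geodesic to $z_m$
from every point of $Z\cap\sigma$. Hence $|S(\mathbf z)|\leq a|S(\mathbf z')|$, which
gives (i).

Now let $m=N$. By (i), the image of $f_{\mathbf z}$ lies in a finite subcomplex of $X$.
This has dimension at most $n$, so it embeds in $\mathbb R^{2n+1}$. As $D_N$ has
dimension $2n+2$, part (iv) follows from the topological Radon Theorem.
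\end{proof}

\subsection{A compactness theorem}
A non-empty family of sets is \emph{filtering} if the intersection of any two members
contains a member. Caprace and Lytchak \cite{CL} studied filtering families of closed
convex sets in finite-dimensional CAT(0) spaces, using Jung's inequality. Balls of
radius greater than $\pi/2$ in $X$ need not be convex, and we argue differently.

\begin{thm}
\label{thm:compact}
Let $\mathcal F$ be a filtering family of non-empty convex subsets of $Z$. Then there is
a simplex that belongs to $P(Z')$ for every $Z'\in\mathcal F$.
\end{thm}

\begin{proof}
Suppose not. Then for any finite subset $T$ of $P(Z)$, each member of $\mathcal F$
contains a member $Z'$ with $P(Z')\cap T=\varnothing$. We choose inductively members
$Z_1\supseteq Z_2\supseteq\cdots$ of $\mathcal F$ and points $z_j\in Z_j$. For a
non-empty set $A$ of at most $N$ positive integers, write $S[A]=S((z_j)_{j\in A})$. Having
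chosen $z_1,\dots,z_j$, we take $Z_{j+1}$ such that $P(Z_{j+1})$ is disjoint from $S[A]$
for all such $A\subseteq\{1,\dots,j\}$. By Proposition \ref{prop:radon}(iii),
\begin{equation}
\label{eq:disjoint}
S[A]\cap S[A']=\varnothing\quad\textrm{whenever}\quad\max A<\min A'.
\end{equation}

List the elements of each $S[A]$ as $\sigma_1[A],\dots,\sigma_M[A]$, with repetitions if
necessary. For $C=\{c_1<\dots<c_N\}$ and $I\subseteq\{1,\dots,N\}$, put
$C_I=\{c_i\mid i\in I\}$. By Proposition \ref{prop:radon}(iv), to each such $C$ we can
assign a quadruple $(I,J,r,s)$, with $I$ and $J$ disjoint and non-empty, such that
\begin{equation}
\label{eq:colour}
\sigma_r[C_I]=\sigma_s[C_J].
\end{equation}
There are only finitely many quadruples. By Ramsey's Theorem, after passing to a
subsequence of $(z_j)$ and renumbering, we may assume that \eqref{eq:colour} holds for
all $C$ with one and the same quadruple. Property \eqref{eq:disjoint} is not affected.

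Call a set $A$ of $|I|$ positive integers \emph{sparse} if its least element exceeds $N$
and any two of its elements differ by more than $N$. Suppose that $A$ and $A'$ are sparse,
and that $A'$ is obtained by increasing one element of $A$ by $1$. Each gap of $A$,
including the one before its least element and the one after its greatest, has at least
$N$ positive integers in common with the corresponding gap of $A'$. So there are
$N$-element sets $C$ and $C'$ with $C_I=A$, $C'_I=A'$ and $C_J=C'_J$. By
\eqref{eq:colour}, $\sigma_r[A]=\sigma_r[A']$.

Starting from a sparse set $A$, increase its elements by $1$ one at a time, from the
greatest to the least. All the sets obtained are sparse, so $\sigma_r[A]=\sigma_r[A+1]$.
Hence $\sigma_r[A]=\sigma_r[A+j]$ for every $j\geq 1$. For large $j$ this contradicts
\eqref{eq:disjoint}.
\end{proof}

\begin{cor}
\label{cor:directed}
Let $\Gamma$ act on $Z$, and suppose that $\Gamma$ is a directed union of subgroups each
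of which has a fixed point in $Z$. Then $\Gamma$ has a fixed point in $Z$.
\end{cor}

\begin{proof}
The fixed point sets of the subgroups form a filtering family. The simplex given by
Theorem \ref{thm:compact} is stable under each subgroup, hence under $\Gamma$. Now apply
Lemma \ref{lem:poset}(ii).
\end{proof}

\begin{rem}
If the members of $\mathcal F$ in Theorem \ref{thm:compact} are closed in $X$, then they
have a common point, because simplices are compact. By Zorn's Lemma, a group acting on a
non-empty closed strictly convex set therefore has a minimal non-empty closed convex
invariant subset. In the argument of \cite{BL}, such minimal subsets are used when the
convex set is compact, and ultralimits are needed otherwise.
\end{rem}

\subsection{Amenable groups}

\begin{lem}
\label{lem:folner}
A finitely generated amenable group acting on $Z$ has a subgroup of finite index that
fixes a point of $Z$.
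\end{lem}

\begin{proof}
Let $\Gamma$ be the group and let $T$ be a finite symmetric generating set containing
$1$. Put $\epsilon=3^{-N}/M$ and choose an integer $K>2M/\epsilon$. By F{\o}lner's
criterion there is a non-empty finite subset $F$ of $\Gamma$ such that
\[
|gF\setminus F|\leq\frac{\epsilon}{2N}|F|\quad\textrm{for all } g\in T^K.
\]
Fix $z\in Z$. Choose $g_1,\dots,g_N$ independently and uniformly at random from $F$, and
set $\mathbf z=(g_1z,\dots,g_Nz)$. For non-empty $I\subseteq\{1,\dots,N\}$ and
$\sigma\in P(Z)$, let $p_I(\sigma)$ be the probability that $\sigma\in S(\mathbf z_I)$.
Then $p_I$ has finite support, and by Proposition \ref{prop:radon}(i),
\begin{equation}
\label{eq:mass}
\sum_{\sigma}p_I(\sigma)\leq M.
\end{equation}

There are fewer than $3^N$ pairs $(I,J)$ of disjoint non-empty subsets of
$\{1,\dots,N\}$. By Proposition \ref{prop:radon}(iv), for one of these pairs the sets
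$S(\mathbf z_I)$ and $S(\mathbf z_J)$ meet with probability at least $3^{-N}$. Since
$\mathbf z_I$ and $\mathbf z_J$ are independent,
$\sum_\sigma p_I(\sigma)p_J(\sigma)\geq 3^{-N}$. Applying \eqref{eq:mass} to $J$, we find
$\sigma\in P(Z)$ with $p_I(\sigma)\geq\epsilon$.

Let $g\in T^K$. Left multiplication by $g$ maps all but a proportion at most
$\epsilon/2$ of $F^N$ injectively into $F^N$. So $p_I(g\sigma)\geq\epsilon/2$, by
Proposition \ref{prop:radon}(ii). Now \eqref{eq:mass} gives
$|T^K\sigma|\leq 2M/\epsilon<K$. Thus the chain
$\{\sigma\}\subseteq T\sigma\subseteq\dots\subseteq T^K\sigma$ is not strictly increasing,
and so one of its terms is the whole orbit $\Gamma\sigma$. The stabilizer of $\sigma$
therefore has finite index in $\Gamma$, and it fixes a point of $Z$ by
Lemma \ref{lem:poset}(ii).
\end{proof}

\section{The Centre Property}
\label{s:centre}

\subsection{Proof of the main theorem}

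\begin{defn}
A group has the \emph{centre property} if each of its actions on a non-empty strictly
convex subset of a spherical building has a fixed point.
\end{defn}

By Lemma \ref{lem:unopposed}, a group with the centre property fixes an unopposed point
whenever it acts on a convex set that is not $X$-cr. So Theorem \ref{mainthm} follows from
part (ii) of the next result.

\begin{thm}
\label{thm:class}
\begin{itemize}
\item[(i)] The class of groups with the centre property is closed under quotients,
extensions and directed unions.
\item[(ii)] It contains every amenable group with no non-abelian finite simple section.
In particular, it contains every solvable group.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Gamma$ act on a non-empty strictly convex set $Z$.

(i). The assertion about quotients is clear, and the one about directed unions follows
from Corollary \ref{cor:directed}. Suppose that $H$ is normal in $\Gamma$, and that $H$
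and $\Gamma/H$ have the centre property. Then $Z^H$ is a non-empty strictly convex set on
which $\Gamma/H$ acts, so $Z^\Gamma=(Z^H)^{\Gamma/H}$ is non-empty.

(ii). The hypotheses pass to subgroups, so by Corollary \ref{cor:directed} we may assume
that $\Gamma$ is finitely generated. By Lemma \ref{lem:folner}, there is a normal subgroup
$H$ of finite index with $Z^H\neq\varnothing$. The finite group $\Gamma/H$ has no
non-abelian composition factor, so it is solvable. By Proposition \ref{prop:smith}, it has
a fixed point in $Z^H$.
\end{proof}

\subsection{The local-to-global principle}
For a finite family of subgroups, the next argument is a version of Helly's Theorem. Its
use to produce fixed points follows Farb \cite{farb} and Bridson \cite{bridson}, who work
with CAT(0) spaces.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $Z=Y_u$. For a finite subset $J$ of $I$, let $\Gamma_J$ be the group generated by the
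$\Gamma_i$ with $i\in J$. By Corollary \ref{cor:directed}, it suffices to show that each
$\Gamma_J$ has a fixed point in $Z$. Suppose that $J$ is minimal with
$Z^{\Gamma_J}=\varnothing$, and put $m=|J|$. By hypothesis, $m\geq d+2$.

For $i\in J$, let $L_i$ be the subcomplex $|P(Z)^{\Gamma_i}|$ of $|P(Z)|$, and let $L$ be
the union of the $L_i$. For non-empty $J'\subseteq J$, Lemma \ref{lem:poset}(ii) gives
\[
\bigcap_{i\in J'}L_i=|P(Z)^{\Gamma_{J'}}|=|P(Z^{\Gamma_{J'}})|.
\]
This is empty if $J'=J$, and otherwise it is contractible by Lemma \ref{lem:poset}(i). By
the Nerve Theorem \cite[Thm.\ 10.6]{bjorner}, $L$ is homotopy equivalent to a sphere of
dimension $m-2$. But $|P(Z)|$ is contractible and has dimension at most $d<m-1$, so
\[
\widetilde H_{m-2}(L)\cong H_{m-1}(|P(Z)|,L)=0.
\]
This is a contradiction.
\end{proof}

Taking the $\Gamma_i$ to be the cyclic subgroups of $\Gamma$ gives the following.

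\begin{cor}
Let $Y$ and $d$ be as in Theorem \ref{thm:local}. A group of automorphisms of $X$ that
stabilizes $Y$ fixes an unopposed point of $Y$ if and only if each subgroup generated by
at most $d+1$ elements does.
\end{cor}

\begin{exmp}
\label{ex:elementary}
Let $R$ be a ring with $1$ and let $m\geq 3$. The elementary group $E_m(R)$ is generated
by the $m$ subgroups $\{e_{i,i+1}(r)\mid r\in R\}$, where the indices are taken modulo
$m$. Any $m-1$ of these consist of upper unitriangular matrices after a cyclic reordering
of the basis, so they generate a nilpotent group (cf.\ \cite{farb}). By Theorems
\ref{mainthm} and \ref{thm:local}, Conjecture \ref{conj:stcc} holds for every quotient of
$E_m(R)$ as long as $\dim Y\leq m-2$. This applies to $\SL_m(\mathbb Z)$ and to the finite
simple groups $\PSL_m(q)$.
\end{exmp}

\subsection{Finite groups}
The next result applies in particular to every finite group.

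\begin{thm}
\label{thm:finite}
Let $\Gamma$ act on a convex set $Y$, and suppose that $\Gamma$ has a finite orbit in
$Y_u$.
\begin{itemize}
\item[(i)] For each prime $p$, there is a finite $\Gamma$-orbit in $Y_u$ of length prime
to $p$.
\item[(ii)] If $\Gamma$ has no fixed point in $Y_u$, then some non-abelian finite simple
section $Q$ of $\Gamma$ acts on a non-empty convex subset of $Y_u$ in such a way that every
proper subgroup of $Q$ has a fixed point, but $Q$ does not.
\end{itemize}
\end{thm}

\begin{proof}
Put $Z=Y_u$, and let $H$ be the kernel of the action of $\Gamma$ on a finite orbit in $Z$.
Then $\Gamma/H$ is finite and $Z^H\neq\varnothing$.

(i). A Sylow $p$-subgroup of $\Gamma/H$ fixes a point of $Z^H$, by
Proposition \ref{prop:smith}. The orbit of this point has length prime to $p$.

(ii). Choose $\Gamma_1$ minimal subject to $H\subseteq\Gamma_1\subseteq\Gamma$ and
$Z^{\Gamma_1}=\varnothing$. Let $H_1$ be a maximal proper normal subgroup of $\Gamma_1$
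containing $H$. The simple group $Q=\Gamma_1/H_1$ acts on the non-empty set $Z^{H_1}$
without a fixed point, so it is non-abelian by Proposition \ref{prop:smith}. Its proper
subgroups have fixed points, by the minimality of $\Gamma_1$.
\end{proof}

\begin{rem}
The elementary amenable groups are built from finite groups and abelian groups by
extensions and directed unions \cite{chou}. So by Theorem \ref{thm:class} they all have the
centre property if and only if the non-abelian finite simple groups do. Contractibility
alone cannot decide this, since Floyd and Richardson \cite{FR} constructed an action of
$A_5$ on a disc with no fixed point. We do not know whether $A_5$ has the centre property.
\end{rem}

\section{Applications}
\label{s:appl}

\subsection{Normal subgroups}
The theorem on normal subgroups in \cite[\S 3]{BMR} concerns the fixed point sets of
subgroups of $G$ in the whole building. When the quotient is solvable, the building may be
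replaced by any invariant convex subset.

\begin{cor}
\label{cor:clifford}
Let $\Gamma$ act on a convex set $Y$, and let $H$ be a normal subgroup such that $\Gamma/H$
is solvable or, more generally, has the centre property. If $Y^\Gamma$ is $X$-cr, then so
is $Y^H$.
\end{cor}

\begin{proof}
If $Y^H$ is not $X$-cr, then $\Gamma/H$ fixes a point of $Y^H$ with no opposite in $Y^H$.
This is an unopposed point of $Y^\Gamma$.
\end{proof}

Balser and Lytchak \cite[\S 1]{BL} asked whether a group with no fixed point in $X$ can
stabilize a convex set that is not a building. Theorem \ref{mainthm} immediately gives the
following partial answer.

\begin{cor}
Let $\Gamma$ be a group of automorphisms of $X$, and suppose that some solvable subgroup of
$\Gamma$ has no fixed point in $X$. Then every $\Gamma$-stable convex subset of $X$ is
$X$-cr.
\end{cor}

\subsection{Rationality questions}
Let $G$ be a connected semisimple group over an arbitrary field $k$, and let $X$ be the
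building of $G$ over a separable closure $k_s$. Then $\Gal(k_s/k)$ acts on $X$. Each
parabolic subgroup of $G_{k_s}$ is defined over a finite extension of $k$, so every vertex of
$X$, and hence every point, has an open stabilizer. For an intermediate field $k'$, we say
that a point of $X$ is \emph{$k'$-rational} if it is fixed by $\Gal(k_s/k')$. The carrier of
such a point corresponds to a proper parabolic subgroup defined over $k'$.

\begin{thm}
\label{thm:galois}
Let $Y$ be a $\Gal(k_s/k)$-stable convex subset of $X$ that is not $X$-cr.
\begin{itemize}
\item[(i)] For each prime $p$ there is a finite separable extension $k'/k$ of degree prime to
$p$ such that $Y$ has an unopposed $k'$-rational point.
\item[(ii)] If $\Gal(k_s/k)$ is prosolvable, for instance if $k$ is a finite field or a local
field, then $Y$ has an unopposed $k$-rational point.
\end{itemize}
\end{thm}

\begin{proof}
Choose a point of $Y_u$. It is fixed by $H=\Gal(k_s/l)$ for some finite Galois extension
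$l/k$, so $\Gal(l/k)$ acts on the non-empty strictly convex set $(Y_u)^H$. Apply
Proposition \ref{prop:smith} to a Sylow $p$-subgroup of $\Gal(l/k)$ for (i), and to
$\Gal(l/k)$ itself for (ii).
\end{proof}

For some anisotropic groups, part (i) is enough to settle Conjecture \ref{conj:stcc} for the
Galois action, whatever the Galois group may be.

\begin{cor}
Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $\Char k\neq 2$ and $G=\SO(q)$, where $q$ is an anisotropic quadratic form of
dimension at least $3$.
\item[(ii)] $G=\SL_1(D)$, where $D$ is a central division $k$-algebra whose degree is a power
of a prime $p$.
\end{itemize}
Then every $\Gal(k_s/k)$-stable convex subset of $X$ is $X$-cr.
\end{cor}

\begin{proof}
In case (i), put $p=2$. Let $k'/k$ be a finite extension of degree prime to $p$. In case (i),
$q$ remains anisotropic over $k'$ by Springer's Theorem \cite[Ch.\ VII, Thm.\ 2.7]{lam}. In
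case (ii), $D\otimes_k k'$ is a division algebra, as the degrees of $D$ and $k'$ are coprime.
In either case $G$ has no proper parabolic subgroup defined over $k'$, so $X$ has no
$k'$-rational point. The result now follows from Theorem \ref{thm:galois}(i).
\end{proof}

\end{document}
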